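\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PS}{\mathrm{PSPACE}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Universality of Conformally Invariant Systems]
{Universality of Conformally Invariant Systems and of Homomorphisms between Generalized Verma Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

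\begin{abstract}
Homomorphisms between generalized Verma modules have been classified for several families of parabolic subalgebras and inducing modules, but not in general. We show that the general problem is universal. If the entries of a matrix are computed by a Boolean circuit of size $s$, then its kernel is realized as a space of homomorphisms between two explicit generalized Verma modules for $\gl(N,\C)$, with $N=O(s^3)$ and trivial infinitesimal character. It is also realized, in polynomially bounded rank, as a space of conformally invariant systems on a line bundle. It follows that the existence problem for such homomorphisms, and for such systems, is PSPACE-complete in each classical series. Thus there is no criterion of Bernstein--Gelfand--Gelfand type unless $\mathrm{NP}=\PS$.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Suppose that a Lie algebra $\fg$ acts on the sections of a vector bundle by first order differential operators. Following Barchini, Kable, and Zierau \cite{BKZ08,BKZ09}, a pointwise linearly independent list $D_1,\dots,D_m$ of differential operators is a \emph{conformally invariant system} if the commutator of each $D_j$ with each element of $\fg$ is a combination of the $D_i$ with smooth coefficients.

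The main examples live on flag manifolds. Let $\fg$ be complex reductive, let $\fq$ be a parabolic subalgebra, and let $M_\fq(\lambda)$ be the generalized Verma module with highest weight $\lambda$. It is called \emph{scalar} if it is induced from a character. By \cite[Theorem 15]{BKZ09}, a finite-dimensional $\fq$-submodule of a scalar module $M_\fq(\lambda)$ gives a conformally invariant system on the corresponding line bundle. If the submodule is irreducible with highest weight $\mu$, we say that the system has \emph{type} $\mu$. Up to a change of basis, the systems of type $\mu$ correspond to the lines in
\begin{equation}\label{Hom}
\Hom_\fg\big(M_\fq(\mu),M_\fq(\lambda)\big).
\end{equation}
For arbitrary $\lambda$, this is the space of invariant differential operators between two irreducible homogeneous vector bundles \cite{CS}.

The basic problem of the subject is to determine \eqref{Hom}. For a Borel subalgebra the answer is due to Verma and to Bernstein, Gelfand, and Gelfand \cite{BGG}: the dimension is at most one, and it equals one exactly when a suitable chain of reflections leads from $\lambda$ to $\mu$. Hermitian symmetric cases are treated in \cite{Boe,BES}. When both modules are scalar, Matumoto solved the problem for maximal parabolic subalgebras \cite{Mat06} and for $\gl(n,\C)$ \cite{Mat16}, and he proposed a rule of the same kind in general \cite{Mat14}. For Heisenberg parabolic subalgebras, maps from non-scalar to scalar modules are constructed in \cite{BKZ08}, and Kubo \cite{Kubo} supplied the two third-order systems missing there. A recent classification in small rank is \cite{KO}. Irving and Shelton \cite{IS} found that \eqref{Hom} can have dimension two. The general problem has remained unsolved; see for instance \cite{CSS}.

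The purpose of this paper is to determine how complicated the general answer is. We show that every system of linear equations with a short description occurs in it. A matrix $A$ with entries in $\{0,1,-1\}$ is \emph{given by a circuit} if its rows and columns are indexed by bit strings of fixed lengths and a Boolean circuit computes $A_{ij}$ from $(i,j)$. The size of the circuit is the number of its inputs and gates, so $A$ may be exponentially larger than the circuit.

\begin{Thm}\label{ThmA}
Let $A$ be given by a circuit of size $s$. One can construct, in time polynomial in $s$, a parabolic subalgebra $\fq$ of some $\fg=\gl(N,\C)$ and integral weights $\lambda,\mu$, written in unary, such that
\[
\Hom_\fg\big(M_\fq(\mu),M_\fq(\lambda)\big)\cong\ker A .
\]
Moreover, either one of the following conditions may be imposed.
\begin{enumerate}
\item[(a)] The infinitesimal character is that of the trivial representation, every simple ideal of the Levi factor is $\mathfrak{sl}(2,\C)$, and $N=O(s^3)$.
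\item[(b)] The module $M_\fq(\lambda)$ is scalar.
\end{enumerate}
\end{Thm}

For example, each complex homology group of the clique complex of a graph is a space of invariant differential operators on a flag manifold whose dimension is polynomial in the size of the graph.

The \emph{existence problem} asks whether \eqref{Hom} is nonzero. Its input consists of $\fg$, $\fq$, and integral weights $\lambda,\mu$ written in unary.

\begin{Thm}\label{ThmB}
In each of the series $A$, $B$, $C$, $D$, the existence problem is $\PS$-complete. It remains so when the infinitesimal character is trivial. It also remains so when $M_\fq(\lambda)$ is scalar, that is, for conformally invariant systems of a given type on a line bundle.
\end{Thm}

Consequently, unless $\mathrm{NP}=\PS$, the nonvanishing of \eqref{Hom} cannot be characterized by the existence of a chain of reflections, a tableau, or any other object that can be checked in polynomial time. Under a similar hypothesis it cannot be read off efficiently from Kazhdan--Lusztig polynomials (Corollary \ref{CorC}). The rank and the number of Levi blocks grow in our examples. We make no claim about maximal parabolic subalgebras, and we do not know whether (a) and (b) can be imposed together.

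The main tool is a gluing formula (Theorem \ref{Glue}). It expresses the homomorphisms between two modules induced from $\gl(m)\oplus\gl(n)$ as homomorphisms of modules over a degenerate affine Hecke algebra. With it we combine two explicit pairs of generalized Verma modules. One pair forces prescribed unknowns to vanish, and the other forces sums of unknowns to vanish. The result is the top homology of a simplicial complex that is specified by its forbidden faces (Theorem \ref{Top}).

Several ingredients come from earlier work. The Hecke algebra action is that of Arakawa and Suzuki \cite{AS}, used as in \cite{CR}, and its compatibility with induction is studied in \cite{KN}. Lemma \ref{Std} rests on the criterion of Lepowsky \cite{Lep} and Boe \cite{Boe} for the vanishing of a standard map. Lemma \ref{Exch} is a familiar property of shuffling functors \cite{Irv}. Grigorev and Mukhin \cite{GM} study large spaces of invariants for quantum affine $\mathfrak{sl}_2$ by degeneration from generic parameters, and we use a degeneration in Proposition \ref{Sum}. Lemma \ref{Circ} adapts the Feynman--Kitaev encoding of a computation by its history. Singularity of a matrix given by a circuit is known to be $\PS$-complete \cite{GKP}; for the hardness of homology see \cite{CK}. An earlier universality theorem related to category $\cO$ is Polo's theorem on Kazhdan--Lusztig polynomials \cite{Polo}.

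The paper is arranged as follows. Section \ref{S2} fixes notation, and Section \ref{S3} proves the gluing formula. Section \ref{S4} turns a special case of it into an explicit linear system. The two basic pairs are constructed in Section \ref{S5}. Theorem \ref{ThmA} is proved in Section \ref{S6} and Theorem \ref{ThmB} in Section \ref{S7}.

\section{A specialization to $\gl(n,\C)$}\label{S2}

In this section we set up coordinates and collect the standard facts that we use. All modules lie in the category $\cO$ of $\gl(n)=\gl(n,\C)$ for the upper triangular Borel subalgebra. The matrix units are denoted by $e_{ij}$.

For $c\in\C^n$, let $\Delta(c)$ be the Verma module with highest weight $(1-c_1,\dots,n-c_n)$, and let $L(c)$ be its simple quotient. Write $c'\preceq c$ if $\Delta(c')$ embeds in $\Delta(c)$. Let $s_jc$ be $c$ with $c_j$ and $c_{j+1}$ exchanged.

Let $R_1,\dots,R_\ell$ be finite subsets of $\Z$ of total size $n$. Listing them one after another, each in increasing order, gives a sequence $c$. Put
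\[
M(R_1,\dots,R_\ell)=\Delta(c)\Big/\sum_j\Delta(s_jc),
\]
where $j$ runs over the indices for which $c_j$ and $c_{j+1}$ come from the same $R_i$. This is the generalized Verma module for the parabolic subalgebra with blocks of sizes $|R_1|,\dots,|R_\ell|$. We call it a \emph{standard module}, with \emph{rows} $R_i$ and \emph{entries} $c_j$, and we say that $R_i$ lies \emph{above} $R_j$ if $i<j$. It is scalar exactly when every row is an interval. Its infinitesimal character is given by the multiset of entries, and is trivial when the entries are $1,\dots,n$. In one proof we allow a row of length one to have a complex entry. The source and target of a map of standard modules always have the same row lengths.

Set $EM=M\otimes(\C^n)^*$, $FM=M\otimes\C^n$, and $\Omega=\sum e_{ij}\otimes e_{ji}$. Number the tensor factors of $E^dM$ and $F^dM$ by $0,\dots,d$, and let $\sigma_{kl}$ exchange the factors $k$ and $l$. Put $s_k=\sigma_{k,k+1}$ and
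\begin{align*}
x_k&=n+\Omega_{0k}+\sum_{0<l<k}\sigma_{lk}&&\text{on }E^dM,\\
x_k&=-\Omega_{0k}-\sum_{l>k}\sigma_{kl}&&\text{on }F^dM.
\end{align*}
In both cases these operators commute with $\gl(n)$ and define an action of the degenerate affine Hecke algebra $H_d$, in which $x_{k+1}s_k=s_kx_k+1$ \cite{AS}. For $d=1$, let $E_t$ and $F_t$ be the generalized $t$-eigenspaces of $x_1$. In $E^dM$ the operator $x_1$ belongs to the functor applied first, and in $F^dM$ to the functor applied last.

We use the following facts; see \cite[Chapters 4--7 and 9]{Hum}, \cite[Chapter 2]{BB}, and \cite[Section 7.4]{CR}.

\begin{enumerate}
\item[(O1)] The space $\Hom(\Delta(c'),\Delta(c))$ has dimension one if $c'\preceq c$, and is zero otherwise. The composition factors of $\Delta(c)$ are the $L(c')$ with $c'\preceq c$. Both $\Hom$ and $\Ext^1_\cO$ from $\Delta(c')$ to $L(c)$ vanish unless $c'\preceq c$.

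\item[(O2)] For integer sequences, $c'\preceq c$ if and only if $c'$ is a rearrangement of $c$ and
\[
r(j,t)=\#\{i\le j: c_i\le t\}-\#\{i\le j:c'_i\le t\}\geq0\quad\text{for all }j,t.
\]
For complex sequences with $c-c'\in\Z^n$, the criterion is applied to each congruence class modulo $\Z$ separately.

\item[(O3)] If standard modules $X,Y$ have the same multiset of integer entries, then applying a strictly increasing integer-valued function to all entries does not change $\Hom(X,Y)$. This is the translation principle.

\item[(O4)] The functors $E_t,F_t$ are exact and biadjoint. They are obtained from $E,F$ by projection to generalized infinitesimal characters. If $M$ is standard, then $E_tM$ has a filtration whose factors are the standard modules obtained by changing $t$ to $t+1$ in one row that does not contain $t+1$. The factor for the lowest such row is a submodule. Likewise $F_t$ changes $t+1$ to $t$, and the factor for the highest possible row is a submodule.
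\end{enumerate}

Twisting by the automorphism $e_{ij}\mapsto(n+1)\delta_{ij}-e_{n+1-j,n+1-i}$ reverses the order of the rows and negates the entries. It exchanges $E$ and $F$, carrying $x_k$ to $-1-x_{d+1-k}$ and $s_k$ to $s_{d-k}$. We call this operation the \emph{mirror}.

\begin{Lem}\label{Std}
Let $Y$ be standard with sequence $c$. Let $c'$ be obtained by exchanging disjoint pairs $(c_i,c_{i'})$, where $i<i'$ and $c_{i'}-c_i$ is a positive integer. If $c_j,c_{j+1}$ lie in one row, call $j$ \emph{covered} when, for every integer $t$ with $c_j\le t<c_{j+1}$, some exchanged pair of integers satisfies
\[
i\le j<i',\qquad c_i\le t<c_{i'}.
\]
If some $j$ is covered, then the composite $\Delta(c')\hookrightarrow\Delta(c)\to Y$ is zero. Otherwise it is a basis of $\Hom(\Delta(c'),Y)$.
\end{Lem}

\begin{proof}
The number $r(j,t)$ counts the pairs that satisfy the displayed inequalities. Replacing $c$ by $s_jc$ lowers $r(j,t)$ by one for $c_j\le t<c_{j+1}$ and changes no other value of $r$. Hence $c'\preceq c$, and $c'\preceq s_jc$ exactly when $j$ is covered. In that case the embedding factors through $\Delta(s_jc)$. If no $j$ is covered, then no composition factor $L(z)$ of $K=\ker(\Delta(c)\to Y)$ satisfies $c'\preceq z$. By (O1), both $\Hom$ and $\Ext^1_\cO$ from $\Delta(c')$ to $K$ vanish, and the assertion follows.
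\end{proof}

\section{The gluing formula}\label{S3}

In this section we compute the homomorphisms between parabolically induced modules. For a $\gl(m)$-module $Y$ and a $\gl(n)$-module $Y'$, let $Y\circ Y'$ be the $\gl(m+n)$-module induced from $Y\boxtimes(Y'\otimes\det^m)$ along the block upper triangular subalgebra. This operation is exact and associative. On standard modules it concatenates the lists of rows.

If the identity matrix acts on a $\gl(n)$-module $M$ by the scalar $a$, put $|M|=n(n+1)/2-a$. For a standard module this is the sum of the entries. An element $\xi$ of a tensor product of two $H_d$-modules is \emph{balanced} if $(h\otimes1)\xi=(1\otimes h)\xi$ for all the generators $h=x_k,s_k$.

\begin{Thm}\label{Glue}
Let $X,Y$ be $\gl(m)$-modules and $X',Y'$ be $\gl(n)$-modules in $\cO$ with $|X|-|Y|=|Y'|-|X'|=d\in\Z_{\geq0}$. Then $\Hom(X\circ X',Y\circ Y')$ is naturally isomorphic to the space of balanced elements of
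\[
\Hom(X,E^dY)\otimes\Hom(X',F^dY').
\]
\end{Thm}

\begin{proof}
Use indices $i,j\le m<a,b$. Let $\fu$ be spanned by the $e_{jb}$ and $\bar\fu$ by the $e_{ai}$, so that $\bar\fu\cong(\C^m)^*\boxtimes\C^n$. By Frobenius reciprocity, we must find the homomorphisms of modules over the Levi factor from $X\boxtimes(X'\otimes\det^m)$ to the $\fu$-invariants of $Y\circ Y'$. The action of the center forces their images to lie in the part of degree $d$ in $\bar\fu$. Since $\bar\fu$ is abelian, multiplication $\nu$ identifies this part, up to the twist by $\det^m$, with the space of
\[
\xi\in E^dY\boxtimes F^dY'\quad\text{such that}\quad\sigma_{kl}\xi=\sigma'_{kl}\xi\ \text{ for all }k,l.
\]
Here primes mark operators on the second factor. It remains to show that $\fu$ kills $\nu(\xi)$ exactly when $x_k\xi=x_k'\xi$ for all $k$.

For $f_1,\dots,f_d\in\bar\fu$ and $y$ in the inducing module,
\[
e_{jb}f_1\cdots f_d\,y=\sum_k\Big(\prod_{h\ne k}f_h\Big)[e_{jb},f_k]y+\sum_{k<l}\Big(\prod_{h\neq k,l}f_h\Big)[[e_{jb},f_k],f_l]y,
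\]
and
\begin{align*}
[e_{jb},e_{ai}]&=\delta_{ab}e_{ji}-\delta_{ij}e_{ab},\\
[[e_{jb},e_{ai}],e_{a'i'}]&=-\delta_{ab}\delta_{i'j}e_{a'i}-\delta_{ij}\delta_{a'b}e_{ai'}.
\end{align*}
Let $\kappa_k$ contract the $k$-th copy of $\bar\fu$ with the functional $e_{ai}\mapsto\delta_{ab}\delta_{ij}$. The first commutator acts as $-\kappa_k(\Omega_{0k}+\Omega'_{0k}+m)$, where $m$ comes from the twist. The second acts as $-\kappa_k(\sigma_{kl}+\sigma'_{kl})$, and after multiplication it is symmetric in $k$ and $l$. For $\xi$ as above we obtain
\begin{align*}
e_{jb}\,\nu(\xi)&=-\sum_k\nu\kappa_k\Big(m+\Omega_{0k}+\Omega'_{0k}+\sum_{l\neq0,k}\sigma_{kl}\Big)\xi\\
&=-\sum_k\nu\kappa_k(x_k-x'_k)\xi .
\end{align*}
The first expression shows that the tensors $(x_k-x_k')\xi$ are obtained from one another by permuting the copies of $\bar\fu$, and that $(x_1-x_1')\xi$ is symmetric in the copies $2,\dots,d$. So the $d$ summands are equal, and they vanish for all $j,b$ exactly when $(x_k-x_k')\xi=0$ for all $k$.
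\end{proof}

Now let $(X_i,Y_i)$, $1\le i\le r$, be pairs of standard modules with $d_i=|Y_i|-|X_i|\geq0$. Put $G_i=\Hom(X_i,F^{d_i}Y_i)$, and let $\Gamma_i$ be the set of eigenvalues of the $x_k$ on $G_i$. For any module $M$, let $\Phi_iM$ be the submodule of balanced elements of $E^{d_i}M\otimes G_i$.

\begin{Cor}\label{Iter}
Suppose that $E_tY_j=0$ whenever $t\in\Gamma_i$ and $j>i$. If $|X|-|Y|=\sum d_i$, then
\[
\Hom(X\circ X_r\circ\dots\circ X_1,\ Y\circ Y_r\circ\dots\circ Y_1)\cong\Hom(X,\Phi_r\cdots\Phi_1Y).
\]
\end{Cor}

\begin{proof}
Let $M$ and $M'$ be modules for $\gl(m)$ and $\gl(n)$, and let $\epsilon_1,\dots,\epsilon_{m+n}$ be the standard basis of $(\C^{m+n})^*$. The $\epsilon_a$ with $a>m$ span a submodule for the parabolic subalgebra. The tensor identity therefore gives a natural exact sequence
\[
0\to M\circ EM'\to E(M\circ M')\to EM\circ M'\to0 .
\]
Both maps commute with $x_1$. Indeed, let $y$ be in the inducing module. On $y\otimes\epsilon_a$ the terms of $\Omega$ that mix the two blocks vanish, and the twist contributes $-m$. On $y\otimes\epsilon_i$ with $i\le m$ the mixed terms give $-n\,y\otimes\epsilon_i-\sum_ae_{ai}(y\otimes\epsilon_a)$.

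It follows that the iterated surjection $E^d(M\circ M')\to E^dM\circ M'$ is $H_d$-linear. If $E_tM'=0$ for all $t\in\Gamma_i$, it is bijective on the generalized eigenspaces with all eigenvalues in $\Gamma_i$. In that case $\Phi_i(M\circ M')\cong\Phi_iM\circ M'$. Now apply Theorem \ref{Glue} to remove the pairs $(X_1,Y_1),\dots,(X_r,Y_r)$ in turn.
\end{proof}

\section{The linear system attached to a pair}\label{S4}

In this section we make the gluing formula explicit when the eigenvalues come in separated pairs $v,v+1$. The components of $s_1$ define natural transformations
\[
p:E_vE_{v+1}\to E_{v+1}E_v,\qquad q:E_{v+1}E_v\to E_vE_{v+1}.
\]

Let $M$ be a standard module in which $v$ and $v+1$ occur once each, in different rows, and $v+2$ does not occur. Call $M$ \emph{ascending} at $v$ if the row of $v$ is above that of $v+1$, and \emph{descending} otherwise. By (O4), $M^+=E_vE_{v+1}M$ is obtained by raising both entries by one. Let $M^\times$ be obtained from $M$ by changing $v$ to $v+2$. Then $E_{v+1}E_vM$ has the two factors $M^+$ and $M^\times$. The submodule is $M^+$ in the ascending case and $M^\times$ in the descending case.

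\begin{Lem}\label{Local}
\begin{enumerate}
\item[(a)] If $M$ is ascending, then $p$ is injective on $M$, with cokernel $M^\times$.
\item[(b)] If $M$ is descending, then $q$ is surjective on $M$, with kernel $M^\times$.
\item[(c)] If $M$ is a Verma module, then $p$ is injective in both cases.
\end{enumerate}
\end{Lem}

\begin{proof}
First let $M=\Delta(c)$, with highest weight vector $y$, and let $c_i=v$, $c_j=v+1$. Consider the coinvariants of $E^2M$ under the strictly lower triangular matrices. They have a basis formed by the classes $[k,l]$ of $y\otimes\epsilon_k\otimes\epsilon_l$. Moving lowering operators from $y$ to the other two factors gives
\[
x_1[k,l]=c_k[k,l]\quad(k>l),\qquad x_1[k,l]=c_k[k,l]-[l,k]\quad(k<l).
\]
In the highest weight of $M^+$, the coinvariants are spanned by $[i,j]$ and $[j,i]$. These two vectors are exchanged by $s_1$.

If $i<j$, then $[j,i]$ spans the part that comes from $M^+$, and this line is not stable under $s_1$. So $p$ sends the generator of $M^+$ to a nonzero vector of the highest weight of $E_{v+1}E_vM$. This proves (a). If $i>j$, then $[i,j]$ spans the part that comes from $E_{v+1}E_vM$, and again this line is not stable. So the image of $q$ contains the generator of $M^+$. The submodule $M^\times$ has a larger highest weight and is killed by $q$. This proves (b).

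A standard module is a quotient of a Verma module, and the quotient map is nonzero on the generators just used. Hence (a) and (b) hold in general. For (c), embed a descending Verma module in the ascending one and use exactness.
\end{proof}

\begin{Lem}\label{Exch}
Let $X,Y$ be standard with the same multiset of integer entries. Suppose that $a<b$ occur once each, that no entry lies between them, and that in both modules the row of $a$ is above that of $b$. Then exchanging $a$ and $b$ in both modules does not change $\Hom(X,Y)$.
\end{Lem}

\begin{proof}
By (O3), we may assume that $a=v+1$, $b=v+2$, and $v$ does not occur. Let $X'$ and $Y'$ be obtained by changing $v+2$ to $v$. By Lemma \ref{Local}(b), $\Hom(X,Y)$ is the kernel of $q$ on
\[
\Hom(X,E_{v+1}E_vY')=\Hom(F_vF_{v+1}X,Y').
\]
Adjunction commutes with the flip of the two tensor factors. So $q$ becomes composition with the component $F_{v+1}F_vX\to F_vF_{v+1}X$ of $s_1$. By the mirror of Lemma \ref{Local}(a), this map has cokernel $X'$. The kernel is therefore $\Hom(X',Y')$.
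\end{proof}

Let $P$ be a set of $m$ integers, any two of which differ by at least three. An \emph{upper pair with ports} $P$ is a pair $(X,Y)$ of standard modules with the following two properties.
\begin{itemize}
\item For $v\in P$, the entry $v$ occurs once in $Y$, the entry $v+1$ occurs at most once, and $v+2$ does not occur.
\item The multiset of entries of $X$ is obtained from that of $Y$ by changing each $v\in P$ to $v+2$.
\end{itemize}
Number the ports. For $S\subset P$, let $\cT(S)\subset\Hom(X,E^{2m}Y)$ be the simultaneous generalized eigenspace on which, for the $j$-th port $v$,
\[
(x_{2j-1},x_{2j})\ \text{ has eigenvalues }\
\begin{cases}(v,v+1)&\text{if }v\in S,\\ (v+1,v)&\text{if }v\notin S.\end{cases}
\]
For $v\notin S$, the transformations $p$ and $q$ give maps
\[
p_v:\cT(S)\to\cT(S\cup v),\qquad q_v:\cT(S\cup v)\to\cT(S).
\]
Let $X_S$ be obtained from $X$ by applying $F_{v+1}$ for all $v\in S$. Let $Y_S$ be obtained from $Y$ by applying $E_v$ for $v\in S$ and $E_vE_{v+1}$ for $v\notin S$. These modules are standard or zero. In both, the entries at each port $v\in S$ have been \emph{merged} into the value $v+1$.

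\begin{Lem}\label{State}
The $x_k$ act semisimply on $\Hom(X,E^{2m}Y)$, and this $H_{2m}$-module is induced from the $H_2^{\otimes m}$-module $\bigoplus_S\cT(S)$. We have $p_vq_v=q_vp_v=0$, and the maps for different ports commute. Up to isomorphism, these data do not depend on the numbering of the ports, and
\begin{equation}\label{Merged}
\cT(S)\cong\Hom(X_S,Y_S).
\end{equation}
\end{Lem}

\begin{proof}
Let $z(u)$ be the polynomial with central coefficients that acts on $\Delta(c)$ by $\prod(u-c_i)$. On $EM$ we have
\[
(u-x_1)\,z(u)|_{EM}=(u-1-x_1)\,\big(z(u)|_M\otimes1\big).
\]
This is clear for finite-dimensional simple $M$, and hence it is an identity in $U(\gl(n))\otimes\operatorname{End}((\C^n)^*)[u]$. Put $Q(u)=\prod_k(u-x_k)$. Iterating the identity gives $Q(u)z(u)|_X=Q(u-1)z(u)|_Y$ on $\Hom(X,E^{2m}Y)$. The polynomial $Q_0(u)=\prod_{v\in P}(u-v)(u-v-1)$ satisfies the same equation. So $Q/Q_0$ is a periodic rational function, and $Q=Q_0$. As $Q_0$ has simple roots, the $x_k$ are semisimple, and every list of simultaneous eigenvalues is an ordering of these roots.

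The usual intertwiners $\tau_k=s_k-(x_{k+1}-x_k)^{-1}$ are therefore defined. They exchange the $k$-th and $(k+1)$-st eigenvalues, satisfy the braid relations, and have $\tau_k^2=1-(x_{k+1}-x_k)^{-2}$. The maps $p_v,q_v$ are restrictions of $\tau_{2j-1}$, which gives the stated relations.

When the two eigenvalues belong to different ports, $\tau_k$ is invertible. Together with the braid relations, this gives independence of the numbering. It also shows that $\bigoplus_S\cT(S)$ generates the module, and that the module has $(2m)!/2^m$ times its dimension. So the module is induced. Finally, move the eigenvalues $v+1$ with $v\in S$ to the end of the list and use adjunction to get \eqref{Merged}.
\end{proof}

We call $(X,Y)$ a \emph{lower pair} if $(Y,X)$ is an upper pair. The same eigenvalue conditions then define spaces $\cB(S)\subset\Hom(X,F^{2m}Y)$ with maps $p_v,q_v$. The mirror of an upper pair is a lower pair, with ports $-v-2$, and it has the same spaces and maps. So Lemma \ref{State} has an analogue for lower pairs.

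\begin{Prop}\label{Contr}
Let $(X,Y)$ be an upper pair with ports $P=P_1\sqcup\dots\sqcup P_r$, and let $(X_i,Y_i)$ be lower pairs with ports $P_i$. Suppose that $Y_i$ has no entry $v$ or $v+1$ with $v\in P\setminus P_i$. Put $\cB(S)=\bigotimes_i\cB_i(S\cap P_i)$. Then
\[
\Hom(X\circ X_r\circ\dots\circ X_1,\ Y\circ Y_r\circ\dots\circ Y_1)
\]
is isomorphic to the space of families $\xi_S\in\cT(S)\otimes\cB(S)$, $S\subset P$, such that for all $v\notin S$
\begin{equation}\label{Sys}
(p_v\otimes1)\xi_S=(1\otimes q_v)\xi_{S\cup v},\qquad(q_v\otimes1)\xi_{S\cup v}=(1\otimes p_v)\xi_S.
\end{equation}
\end{Prop}

\begin{proof}
By Corollary \ref{Iter}, the space consists of the $\bigotimes_iH_{2|P_i|}$-linear maps from $\bigotimes_iG_i^*$ to $\Hom(X,E^{2m}Y)$, where the generators act on $G_i^*$ by their transposes. By the proof of Lemma \ref{State}, the source is induced from the $H_2^{\otimes m}$-module $\bigoplus_S\cB(S)^*$. A map from this module commutes with the $x_k$ exactly when it sends each $\cB(S)^*$ into $\cT(S)$. It then commutes with the $s_{2j-1}$ exactly when it commutes with the $\tau_{2j-1}$. This last condition is \eqref{Sys}.
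\end{proof}

\section{The two basic pairs}\label{S5}

In this section we construct the pairs to which Proposition \ref{Contr} will be applied. We name the rows by letters of an ordered alphabet, with smaller letters for higher rows. A standard module with distinct entries then has a \emph{word}, which lists the rows of its entries in increasing order of the entries.

Consider two rearrangements $\mathbf x,\mathbf y$ of one word, with the same pairs of adjacent places in brackets. They determine an upper pair $(X,Y)$ once increasing integers are assigned to the places. A bracket receives $v,v+1$ in $Y$ and $v+1,v+2$ in $X$. Every other place receives the same integer in both modules.

\begin{Prop}\label{Face}
Let $\cS$ be a family of subsets of $\{1,\dots,m\}$. There is an upper pair with $m$ ports, given by words of length $O(m+m|\cS|)$ in which no letter occurs more than twice, and there are vectors $\varphi_S\in\cT(S)$, with the following properties.
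\begin{enumerate}
\item[(a)] $p_v\varphi_S=\varphi_{S\cup v}$ for $v\notin S$.
\item[(b)] If $S$ contains a member of $\cS$, then $\varphi_S=0$. Otherwise $\varphi_S$ is a basis of $\cT(S)$.
\end{enumerate}
\end{Prop}

\begin{proof}
For each $\alpha\in\cS$ take a letter $b_\alpha$, and for each $v\in\{1,\dots,m\}\setminus\alpha$ take letters $a_{\alpha v}<b_\alpha<d_{\alpha v}$. Let the letters attached to one $\alpha$ form an interval of the alphabet. Add letters $l_0,\dots,l_m$ smaller than all of these, and $h_0,\dots,h_m$ larger than all of these.

Let $\mathbf b$ list all the $b_\alpha$. Let $\mathbf a_v$ and $\mathbf d_v$ list the $a_{\alpha v}$ and the $d_{\alpha v}$ with the given $v$. Put
\[
\mathbf y=l_0\ \mathbf b\ \mathbf a_1[h_0\,l_1]\mathbf d_1\ \mathbf a_2[h_1\,l_2]\mathbf d_2\ \cdots\ \mathbf a_m[h_{m-1}\,l_m]\mathbf d_m\ \mathbf b\ h_m .
\]
Let $\mathbf x$ be obtained by exchanging each $l_i$ with $h_i$ and each $a_{\alpha v}$ with $d_{\alpha v}$.

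For every $S$, Lemma \ref{Std} applies to $X_S$ and $Y_S$. Consider the row $b_\alpha$. The pairs $(l_i,h_i)$ cover every gap between adjacent places except the gaps inside the brackets. The gap inside the bracket $v$ is covered exactly when $v\notin\alpha$, namely by $(a_{\alpha v},d_{\alpha v})$. Merging a port removes its gap. Hence the row $b_\alpha$ is covered exactly when $\alpha\subset S$.

The Verma modules that cover $X$ and $Y$ also form an upper pair. Its spaces $\widetilde\cT(S)$ are all one-dimensional by \eqref{Merged} and (O1). Its maps $p_v$ are bijective, by Lemma \ref{Local}(c) applied to the factors of a Verma filtration. Choose bases of the $\widetilde\cT(S)$ that correspond under the commuting maps $p_v$, and let $\varphi_S$ be their images in $\cT(S)$. Then (a) holds by naturality. Under \eqref{Merged}, the vector $\varphi_S$ is the composite in Lemma \ref{Std}, which gives (b).
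\end{proof}

\begin{Prop}\label{Sum}
For every set $P$ of $k\geq2$ ports there is a lower pair for $\gl(2k+2)$, with one row of length two and all other rows of length one, that has the following properties. Each $\cB(P\setminus v)$ is one-dimensional. For suitable bases of these lines, the map
\[
(q_v)_{v\in P}:\cB(P)\to\C^P
\]
is an isomorphism onto the hyperplane of vectors with sum zero. Each module of the pair has two entries at each port and two further entries, which can be taken arbitrarily far to the left and to the right.
\end{Prop}

\begin{proof}
By the mirror, it suffices to construct an upper pair with these properties. Take the alphabet $a_1<\dots<a_k<b<d_1<\dots<d_k$, write $a_0=d_{k+1}=b$, and put
\begin{align*}
\mathbf y&=b\ [d_1\,a_1]\,[d_2\,a_2]\cdots[d_k\,a_k]\ b,\\
\mathbf x&=d_1\,[a_0\,d_2]\,[a_1\,d_3]\cdots[a_{k-1}\,d_{k+1}]\,a_k .
\end{align*}
Number the ports $1,\dots,k$. The word $\mathbf x$ arises from $\mathbf y$ by exchanging the adjacent letters $a_i,d_{i+1}$ for $0\le i\le k$. These pairs cover all gaps except those inside the brackets. By Lemma \ref{Std}, we have $\dim\cT(S)=1$ for $S\neq P$.

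\smallskip
\emph{Step 1: $\dim\cT(P)\geq k-1$.}
For $z\in\C^{k-1}$, add $z_i$ to the entries in the rows $a_i$ and $d_{i+1}$ of both $X_P$ and $Y_P$, for $1\le i<k$. Call the resulting sequences $c'(z)$ and $c(z)$, and the resulting target $Y(z)$. The difference of the highest weights and the row $b$ do not depend on $z$. So the relevant weight spaces of $\Delta(c(z))$ and $Y(z)$ are fixed finite-dimensional spaces, on which the raising operators depend polynomially on $z$.

We have $c'(z)\preceq c(z)$ for all $z$. The singular vectors of this weight in $\Delta(c(z))$ therefore form a line, which has a nonvanishing holomorphic section near $z=0$. Let $\varphi(z)$ be its image in $Y(z)$. At $z=0$ the row $b$ is covered, so $\varphi(0)=0$. If $z$ is small and $z_i\ne0$, then no pair of integers covers the gap between the ports $i$ and $i+1$, so $\varphi(z)\neq0$.

Let $\kappa=\dim\cT(P)$. By \eqref{Merged}, this is the dimension of the space of singular vectors of the given weight in $Y(0)$. Choose a linear map $L$ from the weight space to $\C^\kappa$ that is injective on them. Injectivity of $L$ together with the raising operators is an open condition, so $L$ is injective on singular vectors for all small $z$. Thus the $\kappa$ holomorphic components of $L\varphi(z)$ have an isolated common zero in $\C^{k-1}$. Hence $\kappa\geq k-1$.

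\smallskip
\emph{Step 2: for each $i$, the maps $q_j$ with $j\neq i$ have no common kernel on $\cT(P)$.}
Renumber the tensor factors so that the port $i$ comes last. By Lemma \ref{Local}(b) and exactness, the common kernel is $\Hom(X',Y')$, where $X',Y'$ are obtained by reversing the brackets $j\ne i$ in $\mathbf y$ and merging the port $i$.

For $j\neq i$, the first place of the bracket $j$ now carries $a_{j-1}$ in $\mathbf x$ and $a_j$ in $\mathbf y$. The second place carries $d_{j+1}$ and $d_j$. If a first place is immediately followed by a second place, both on the same side of the bracket $i$, then both words increase strictly there. By Lemma \ref{Exch}, we may move all second places in front of all first places on each side. The words then contain the following segments, in the same places:
\begin{align*}
\text{in }\mathbf y:&\quad a_1\cdots a_{i-1}\,\{a_i,d_i\}\,d_{i+1}\cdots d_k,\\
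\text{in }\mathbf x:&\quad a_0\cdots a_{i-2}\,\{a_{i-1},d_{i+1}\}\,d_{i+2}\cdots d_{k+1}.
\end{align*}
The braces mark the merged value.

We merge the remaining places of the segment into this value one at a time. By (O3), we may assume that the merged value is $t+1$ and that its left neighbor in the segment is $t$. In $Y'$, the row of $t$ is above every row containing $t+1$. So $Y'\subset F_tE_tY'$ by (O4), and $\Hom(X',Y')$ embeds in $\Hom(E_tX',E_tY')$. The mirror argument merges a right neighbor. The segment of $\mathbf x$ contains both letters $b$, so at some stage the source becomes zero. Hence $\Hom(X',Y')=0$.

\smallskip
By Step 2, the map $(q_v)$ is injective and its image contains no coordinate axis. By Step 1, the image is a hyperplane. All coefficients of its equation are nonzero, and we rescale the bases to make them equal.
\end{proof}

\section{The universal systems on $\gl(N,\C)$}\label{S6}

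In this section we prove Theorem \ref{ThmA}. We begin with two reductions. The first makes the infinitesimal character trivial.

\begin{Prop}\label{Reg}
Let $X,Y$ be standard modules with the same multiset of integer entries, in which $m$ values occur twice and none more often. One can construct standard modules $X',Y'$ with trivial infinitesimal character such that $\Hom(X',Y')\cong\Hom(X,Y)$. Their row lengths are those of $X$ followed by $m$ ones.
\end{Prop}

\begin{proof}
By (O3), we may assume that the double values are $v+1$ for $v$ in a set of ports $P$, and that $v$ and $v+2$ do not occur. In $Y$, change the upper copy of each $v+1$ to $v$. In $X$, change one copy to $v+2$. This gives an upper pair with $\cT(P)\cong\Hom(X,Y)$ whose target is ascending at every port. By Lemma \ref{Local}(a), applied to the factors of a standard filtration, every $p_v$ is injective. Since $p_vq_v=0$, every $q_v$ is zero.

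For each $v\in P$ take the lower pair $(M(\{v\}),M(\{v+2\}))$ for $\gl(1)$. It has $\cB(\{v\})=\C$ and $\cB(\emptyset)=0$. In \eqref{Sys} only $\xi_P$ can be nonzero, and all equations hold. So the glued modules have the required space of homomorphisms. Their entries are distinct, and (O3) makes the infinitesimal character trivial.
\end{proof}

The second reduction replaces an arbitrary bundle by a line bundle.

\begin{Prop}\label{Scal}
Let $X,Y$ be standard $\gl(N)$-modules with trivial infinitesimal character. One can construct, in time polynomial in $N$, standard modules $X',Y'$ with $Y'$ scalar and $\Hom(X',Y')\cong\Hom(X,Y)$.
\end{Prop}

\begin{proof}
Consider two moves on a standard module $M$ with distinct entries. A \emph{step} changes an entry $v$ to a vacant value $v+1$. A \emph{jump} changes $v$ to a vacant value $v+2$, provided that $M$ is descending at $v$.

We claim that $Y$ is reached from a scalar module $Y^0$ by $O(N^3)$ moves. Work backwards, and suppose that the entries are consecutive and the word has an ascent at $v+1,v+2$. Lower all entries $\le v$ by one, change $v+2$ to $v$, and then lower all entries $>v+2$ by one. This reverses $O(N)$ moves, keeps the entries consecutive, and reduces by one the number of increasing pairs of letters. The process ends with a weakly decreasing word, and then all rows are intervals.

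Fix an integer $C$ larger than all the values used. If the $i$-th move changes $v$ to $v+d$, where $d\in\{1,2\}$, put
\[
X_i=M(\{v\}\cup[v+d+1,C]),\qquad Y_i=M([v+d,C]).
\]
Each has a single row. Here $Y_i$ is a character and $X_i$ is its tensor product with the $d$-th symmetric power of the natural module. So $G_i$ is one-dimensional, with $x_k=v+k-1$ and $s_k=1$. Also $E_tY_i=0$ for $t\neq C$, so Corollary \ref{Iter} applies.

It remains to see that $\Phi_i$ performs the $i$-th move. For a step, $x_1$ acts by a scalar on the standard module $E_vM$, so $\Phi_iM=E_vM$. For a jump, $\Phi_iM$ is contained in $\ker q=M^\times$. Conversely, $\ker q$ is stable under $x_1$ and $x_2$, which act on this standard module by the scalars $v$ and $v+1$. On it we then have $s_1-1=\tau_1=q=0$. Hence $\Phi_iM=M^\times$.

Thus $X'=X\circ X_r\circ\dots\circ X_1$ and $Y'=Y^0\circ Y_r\circ\dots\circ Y_1$ have the required properties.
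\end{proof}

We are now ready for the key theorem. Let $V=V_1\sqcup\dots\sqcup V_n$ be a finite set with all $|V_i|\geq2$. A \emph{pattern} is a subset of $V$ that meets each $V_i$ at most once. For a family $\Pi$ of nonempty patterns, let $K_\Pi$ be the simplicial complex of the patterns that contain no member of $\Pi$. Its reduced homology $\widetilde H_{n-1}(K_\Pi;\C)$ is the space of functions on $V_1\times\dots\times V_n$ that have sum zero along every coordinate line and vanish at every point containing a member of $\Pi$.

\begin{Thm}\label{Top}
One can construct in polynomial time standard $\gl(N)$-modules $X,Y$, with trivial infinitesimal character and rows of length at most two, such that
\[
\Hom(X,Y)\cong\widetilde H_{n-1}(K_\Pi;\C),\qquad N=O\Big(\big(|V|+|\Pi|\big)\Big(1+\sum_{\pi\in\Pi}|\pi|\Big)\Big).
\]
\end{Thm}

\begin{proof}
Take one port for each $v\in V$ and one port $w_\pi$ for each $\pi\in\Pi$. For the upper pair, use Proposition \ref{Face} with
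\[
\cS=\big\{\{w_\pi,v\}:\pi\in\Pi,\ v\in\pi\big\}.
\]
For the lower pairs, use Proposition \ref{Sum} on each $V_i$, with its two outer entries different from all other values in use. At each port $w=w_\pi$ use the lower pair
\[
\big(M(\{w,w+1\}),\ M(\{w+1,w+2\})\big),
\]
which has $\cB(\emptyset)=\C$ and $\cB(\{w\})=0$.

We solve \eqref{Sys}. We have $\cB(S)=0$ unless $S\subset V$. For $S\subset V$ the vector $\varphi_S$ is a basis of $\cT(S)$, so we may write $\xi_S=\varphi_S\otimes g_S$.

For $v\in V\setminus S$, the first equation of \eqref{Sys} says that $g_S=q_vg_{S\cup v}$. Its solutions are
\[
g_S=\Big(\prod_{v\in V\setminus S}q_v\Big)g,\qquad g\in\cB(V)\ \text{arbitrary}.
\]
The second equation then holds, because $q_v\varphi_{S\cup v}=q_vp_v\varphi_S=0$ and $p_vg_S=p_vq_vg_{S\cup v}=0$.

At a port $w_\pi$, the second equation takes place in the zero space. The first says that $\varphi_{S\cup w_\pi}\otimes g_S=0$. By the choice of $\cS$, this means that $g_S=0$ whenever $S\cap\pi=\emptyset$. Equivalently,
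\begin{equation}\label{Forb}
\Big(\prod_{v\in\pi}q_v\Big)g=0 .
\end{equation}

By Proposition \ref{Sum}, $\cB(V)=\bigotimes_i\cB_i(V_i)$ is the space of functions on $V_1\times\dots\times V_n$ with zero line sums. Condition \eqref{Forb} says that $g$ vanishes at the points containing $\pi$. So the solution space is $\widetilde H_{n-1}(K_\Pi;\C)$.

By Proposition \ref{Contr}, this is the space of homomorphisms between the glued modules. In these modules the middle value of each port occurs twice, and all other entries are distinct. Proposition \ref{Reg} completes the proof.
\end{proof}

\begin{Lem}\label{Circ}
Let $A$ be given by a circuit of size $s$. One can construct in polynomial time a family $\Pi$ of $O(s)$ patterns, with $n=O(s)$ and each $V_i$ a copy of $\{0,1,*\}$, such that $\widetilde H_{n-1}(K_\Pi;\C)\cong\ker A$.
\end{Lem}

\begin{proof}
Write $A=A^+-A^-$, where $A^\pm$ have entries $0$ and $1$. The matrix $\left(\begin{smallmatrix}A^+&A^-\\ I&I\end{smallmatrix}\right)$, padded with zero rows, has a kernel isomorphic to $\ker A$. So we may assume that $A$ has entries $0$ and $1$. We order the gates so that each has at most two arguments, which are inputs or earlier gates, and the last gate is the output.

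A function on $\{0,1,*\}^n$ with zero line sums is determined by its restriction $f$ to $\{0,1\}^n$, and $f$ is arbitrary. Its value at a string with $k$ stars is $(-1)^k$ times the sum of $f$ over all ways to replace the stars by bits. So a pattern imposes the vanishing of this sum, for every choice of bits in the coordinates that it does not prescribe.

As coordinates we take the bits of the row index $i$, the bits of the column index $j$, and two bits for each gate. For a gate, $00$ means blank, $10$ means the value $0$, and $01$ means the value $1$. A string is \emph{valid} if, for some $t\geq0$, the first $t$ gates carry their values on the input $(i,j)$ and the others are blank. We denote this string by $(i,j,t)$. Let $\Pi$ consist of the following patterns.
\begin{enumerate}
\item The patterns without stars that exhibit a gate equal to $11$, a nonblank gate directly after a blank one, or a gate whose value contradicts the values of its arguments.
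\item For each gate, and each choice of values for its arguments and for the preceding gate if there is one, the following pattern. It prescribes those values and makes all later gates blank. At the gate itself it has a star in the bit that records the resulting value, and $0$ in the other bit.
\item The patterns with all gates blank and a star in one bit of $i$.
\item The pattern in which the last gate has the value $1$, with stars in all bits of $j$ and of the other gates.
\end{enumerate}

The patterns (1) say that $f$ vanishes on the invalid strings. Each equation from (2) or (3) has the form $f(\sigma)+f(\sigma')=0$, where $\sigma$ and $\sigma'$ are both valid or both invalid. These equations connect all the valid strings with a given $j$. So the solutions of (1)--(3) are
\[
f(i,j,t)=(-1)^{|i|+t}u_j,
\]
where $|i|$ is the number of ones in $i$ and the vector $u$ is arbitrary. The pattern (4) then says that $\sum_jA_{ij}u_j=0$ for every $i$.
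\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Lemma \ref{Circ} and Theorem \ref{Top} give the assertion with condition (a). Proposition \ref{Scal} then gives it with condition (b).
\end{proof}

The pair in Proposition \ref{Sum} already shows that multiplicities are unbounded for the smallest parabolic subalgebras other than the Borel subalgebra.

\begin{Cor}
For each $k\geq2$ there is a parabolic subalgebra of $\gl(3k+2,\C)$, whose Levi factor has semisimple part $\mathfrak{sl}(2,\C)$, for which \eqref{Hom} has dimension $k-1$ for some $\lambda,\mu$ with trivial infinitesimal character.
\end{Cor}

\begin{proof}
Apply Proposition \ref{Reg} to the modules $X_P,Y_P$ in the proof of Proposition \ref{Sum}.
\end{proof}

\section{The existence problem on the classical Lie algebras}\label{S7}

In this section we prove Theorem \ref{ThmB}, in a stronger form that concerns the dimension of \eqref{Hom}.

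\begin{Thm}\label{Dim}
Fix one of the four classical series. The dimension of \eqref{Hom} is computable in polynomial space. Conversely, let $h$ be a function from bit strings to nonnegative integers that is computable in polynomial space and whose values have polynomially many digits. Then from a string $z$ one can construct in polynomial time $\fg,\fq,\lambda,\mu$ for which \eqref{Hom} has dimension $h(z)$. One may require either that the infinitesimal character be trivial or that $M_\fq(\lambda)$ be scalar.
\end{Thm}

\begin{proof}
Let $e_i,f_i$ be Chevalley generators for the simple roots $\alpha_i$. For $\beta$ in the root lattice, let $W_\beta$ have as a basis the words in the $f_i$ of weight $-\beta$. The weight space of $M_\fq(\lambda)$ of weight $\lambda-\beta$ is the cokernel of an integer matrix $R_\beta$ with values in $W_\beta$. Its columns are the two-sided multiples of the Serre relations, and the words ending in $f_i^{\langle\lambda,\alpha_i^\vee\rangle+1}$ for the simple roots of the Levi factor.

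Now take $\beta=\lambda-\mu$. The commutation relations give an integer matrix $B:W_\beta\to\bigoplus_iW_{\beta-\alpha_i}$ that lifts the action of the $e_i$. The space \eqref{Hom} is the space of singular vectors of weight $\mu$. With $R'=\bigoplus_iR_{\beta-\alpha_i}$, its dimension is therefore
\[
\dim W_\beta-\rk(B\mid R')+\rk R'-\rk R_\beta .
\]
The words have polynomial length, and every entry of these matrices is computable in polynomial time. The rank of an integer matrix is computable in uniform $\mathrm{NC}$ \cite{Mul}, hence in space polylogarithmic in the size of the matrix. This proves the first assertion.

For the converse, we first treat a yes-or-no question that is decided in polynomial space; compare \cite{GKP}. Encode the configurations of a deterministic machine by $a\in\{0,1\}^r$, with $r$ polynomial. Let $a_0$ be the initial configuration and $T$ the next-step map, which fixes halting configurations and meaningless strings. Take unknowns $u(a,t)$ for $0\le t<2^r$, and the equations
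\begin{gather*}
u(a,0)=0\quad(a\neq a_0),\qquad u(b,t+1)=\sum_{T(a)=b}u(a,t),\\
u(a,2^r-1)=0\quad(a\text{ not accepting}).
\end{gather*}
The first two families have a one-dimensional solution space, supported on the run of the machine. So the whole system has nullity one if the machine accepts, and zero otherwise. Form the direct sum of these systems for the questions whether $k<h(z)$, where $k$ ranges over all integers with the appropriate number of binary digits. Its matrix is given by a circuit that can be built in polynomial time, and its nullity is $h(z)$. Apply Theorem \ref{ThmA}.

This gives $\gl(N)$-modules $X,Y$ on which the center acts by the same character. Restriction to $\mathfrak{sl}(N,\C)$ settles the series $A$. In the algebra of type $B_N$, $C_N$, or $D_N$, regard $\gl(N)$ as a Levi factor and induce $X$ and $Y$. The induced modules are generalized Verma modules with the same highest weights. So a scalar module remains scalar, and a weight in the dot orbit of $0$ remains in it. Since $Y$ is the full eigenspace of the center of $\gl(N)$ in its induced module, Frobenius reciprocity shows that the space of homomorphisms is unchanged.
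\end{proof}

Theorem \ref{ThmB} follows by taking for $h$ the characteristic function of a $\PS$-complete language. We conclude with its consequences for the form that a classification could take.

\begin{Cor}\label{CorC}
Consider the existence problem in type $A$, restricted either to trivial infinitesimal character or to conformally invariant systems on line bundles.
\begin{enumerate}
\item[(a)] If the nonvanishing of \eqref{Hom}, or its vanishing, always has a certificate of polynomial size that can be verified in polynomial time, then $\mathrm{NP}=\PS$.
\item[(b)] If the problem can be decided in polynomial time with free access to the Kazhdan--Lusztig polynomials of the symmetric groups, then $\mathrm{P}^{\#\mathrm{P}}=\PS$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (a) follows from Theorem \ref{ThmB}, since $\PS$ is closed under complements. For (b), recall that for $u<w$ the polynomial $-P_{u,w}$ is the part of degree less than $(\ell(w)-\ell(u))/2$ of $\sum_{u<y\le w}R_{u,y}P_{y,w}$ \cite[Chapter 5]{BB}. Iterate this formula, and expand each $R$-polynomial by its descent recursion. Every coefficient of $P_{u,w}$ becomes a signed count of objects of polynomial size that can be recognized in polynomial time. It is therefore a difference of two $\#\mathrm P$ functions, and (b) follows from Theorem \ref{ThmB}.
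\end{proof}

\end{document}
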